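\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}


\begin{document}

\title[Lee-Yang Zeros of Ferromagnets on Strips]{Lee-Yang Zeros of Ising Ferromagnets on Strips:\\ Two Dominant Modes, Kotani Theory, and Cantor Structure}
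\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lee-Yang zeros, stable polynomials, Kotani theory, Fibonacci sequence}

\begin{abstract}
We study Ising ferromagnets on strips of arbitrary width, including chains with interactions of arbitrary finite range, at every positive temperature. We prove that in a purely imaginary field the two leading modes of the transfer matrices are exponentially separated from all others, however the couplings vary along the strip. This yields an $\mathrm{SU}(1,1)$ cocycle that governs the Lee-Yang zeros, as the Szeg\H{o} cocycle does for the nearest neighbor chain, and we develop Kotani theory for it. If the layers of the strip follow the Fibonacci sequence, or any aperiodic subshift satisfying Boshernitzan's condition, we deduce that the limiting distribution of zeros is supported on a Cantor set of zero Lebesgue measure. This holds whenever the layers are strictly ordered by strength, and also for generic couplings. For periodic strips we prove that the Yang-Lee exponent equals $-1/2$ at every edge.
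\end{abstract}

\maketitle

\section{Introduction}

Up to a non-vanishing factor, the partition function of an Ising ferromagnet on a finite graph is the polynomial
\begin{equation}\label{e.Z}
Z(z)=\sum_{S} z^{|S|}\exp\Big(-2\sum_{e\in\partial S}J_e\Big).
\end{equation}
Here $S$ runs over all sets of vertices (the minus spins), $\partial S$ is the set of edges with exactly one endpoint in $S$, the $J_e>0$ are the couplings, and $z=e^{-2h}$ encodes the magnetic field $h$. The temperature is absorbed into $J_e$ and $h$. Lee and Yang \cite{LY} proved that the zeros of $Z$ lie on the boundary of the unit disc $\D$. As the graph grows, one wants to know the limiting distribution $\nu$ of these zeros, since its logarithmic potential gives the free energy and its support is where the free energy is singular.

For the nearest neighbor chain, $Z$ is computed from products of the matrices
$$
\begin{pmatrix}1&t_nz\\ t_n&z\end{pmatrix},\qquad t_n=e^{-2J_n},
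$$
and much is known. Baake, Grimm, and Pisani \cite{BGP} observed a Cantor-like gap structure for Fibonacci couplings (see also \cite{BaG}), and Yessen \cite{Y} proved it using the trace map. Damanik, Munger, and Yessen \cite{DMY} identified these matrices with the Szeg\H{o} matrices of orthogonal polynomials on the unit circle, so that $\nu$ becomes the density of states of a CMV matrix. This gives a description of the gaps by uniform hyperbolicity \cite{DFLY}, gap labels \cite{DEF}, and, through \cite{DL2}, Cantor sets of zero measure for a large class of subshifts.

All of this depends on the matrices being $2\times2$. On a strip of width $w$, or on a chain with interactions of range $w$, they have size $2^w$, and neither the trace map nor the correspondence of \cite{DMY} applies. Numerical work suggests that the fractal structure is absent on planar quasicrystals \cite{SBG}. It is therefore natural to ask whether the spectral picture of the zeros is special to one solvable model or holds for one-dimensional ferromagnets in general. We know of no earlier proof of Cantor structure even for a Fibonacci ladder.

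\bigskip

We show that the picture holds for every width. Precise statements are given in Section~\ref{s.results}.

Our first result, proved in Section~\ref{s.rank2}, is that on and near $\partial\D$ the third singular value of a product of transfer matrices is exponentially smaller than the second. For $|z|<1$, the Lee-Yang property is known to produce a gap below the \emph{first} eigenvalue; see \cite{PL} and the recent papers \cite{Hof,WBGL}. That gap closes where the zeros accumulate. We show that on the circle the next gap never closes. The reason is that the Lee-Yang polynomials with spin flip symmetry form a cone of rank two: it contains planes, and it meets a subspace of codimension two only at the origin. The general relation between such cones and domination is well known \cite{BoG}. The two leading modes carry an $\mathrm{SU}(1,1)$ cocycle, which takes the place of the Szeg\H{o} cocycle.

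For periodic strips it follows that the density of zeros has an inverse square root singularity at every edge. This is the behavior that Fisher \cite{Fi} derived from a crossing of two eigenvalues. Triple degeneracies, which change the exponent, do occur in other one-dimensional spin models \cite{DS}. Our theorem excludes them for the ferromagnets considered here.

Our second result, proved in Section~\ref{s.kotani}, is an analog of Kotani's theorems \cite{K1,K2}: aperiodicity of a suitable kind makes the correlation length finite at almost every imaginary field. The first half of the proof adapts ideas of Kotani, Breimesser and Pearson \cite{BP}, and Remling \cite{Re}. Kotani theory for monotonic cocycles and for center bundles of long-range operators has been developed in \cite{AK,GJY,WXZ}. The classical final step, which recovers the coefficients from an $m$-function, is not available on a strip. We instead continue the two leading modes analytically from imaginary fields to large real fields by means of correlation inequalities, and read off the couplings there.

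In Section~\ref{s.cantor} we combine these results with the method of Damanik and Lenz \cite{DL1} to obtain Cantor sets of zero measure. The model-independent facts about products of matrices that we need are collected in the appendix.

\section{Ferromagnets on a Strip}\label{s.results}

\subsection{The Model and Its Transfer Matrices}

Let $W$ be a set with $w\ge1$ elements. A \emph{layer} is a pair $(K,J)$ of $W\times W$ matrices with non-negative entries such that
\begin{itemize}
\item $K$ is symmetric with zero diagonal, and the pairs $\{x,y\}$ with $K(x,y)>0$ form a connected graph on $W$;
\item $J$ has no zero row and no zero column.
\end{itemize}
Let $\cA$ be a compact metric space, the alphabet, and let a layer $(K_a,J_a)$ depend continuously on $a\in\cA$. A sequence $\omega\in\cA^\Z$ defines a ferromagnet on $W\times\Z$: the site $(y,n)$ is coupled to $(x,n)$ with strength $K_{\omega_n}(x,y)$ and to $(x,n-1)$ with strength $J_{\omega_n}(x,y)$. This covers nearest neighbor models on $G\times\Z$ for every finite connected graph $G$. After cutting $\Z$ into blocks of length $w$, it also covers chains of range $w$ with positive couplings at distances $1$ and $w$. The \emph{degree} of $y\in W$ in the layer $a$ is
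$$
d_a(y)=\sum_{x\in W}\big(K_a(x,y)+J_a(x,y)\big).
$$

Let $V$ be the space of complex functions on the subsets of $W$, with the bilinear pairing $\pair{b}{f}=\sum_S b(S)f(S)$. For $S,S'\subseteq W$, put
$$
k_a(S,S')=\exp\Big(-2\sum_{x,y}J_a(x,y)\,|1_S(x)-1_{S'}(y)|-2\sum_{x\in S',\,y\notin S'}K_a(x,y)\Big).
$$
The transfer matrix is $T(a;z)=k_aD(z)$, where $D(z)=\diag(z^{|S|})$. For a word $v=a_1\dots a_n$, let $T(v;z)=T(a_1;z)\cdots T(a_n;z)$, and write $T_n(\omega;z)=T(\omega_1\dots\omega_n;z)$. We denote by $Z_N(\omega;z)$ the polynomial \eqref{e.Z} for $W\times\{1,\dots,N\}$ with free boundary conditions. With periodic boundary conditions, it is $\Tr T_N(\omega;z)$.

Let $\tau$ be the shift, $(\tau\omega)_n=\omega_{n+1}$. Fix a $\tau$-ergodic probability measure $\mu$ and put $\Omega=\supp\mu$. If $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values, the two leading Lyapunov exponents and their gap are
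$$
\lambda_j(z)=\lim_{n\to\infty}\frac1n\int\log\sigma_j(T_n(\omega;z))\,d\mu(\omega)\quad(j=1,2),\qquad \gamma=\lambda_1-\lambda_2 .
$$
Thus $\gamma$ is the inverse correlation length. We show in Proposition~\ref{p.thouless} that the normalized zero counting measures of $Z_N(\omega;\cdot)$ and of $\Tr T_N(\omega;\cdot)$ converge weakly to one non-random measure $\nu$. This holds for almost every $\omega$, and for every $\omega\in\Omega$ if $\Omega$ is uniquely ergodic. We write $\Sigma=\supp\nu$.

\subsection{The Main Results}

The first theorem holds for all sequences of layers. (If $w=1$, set $\sigma_3=0$.)

\begin{theorem}\label{t.rank2}
There are an open annulus $\A\supset\partial\D$ centered at $0$, constants $C<\infty$ and $\rho<1$, and two-dimensional subspaces $E(\omega;z)\subseteq V$ for $\omega\in\cA^\Z$, $z\in\A$, with the following properties.
\begin{enumerate}
\item We have $\sigma_3(T_n(\omega;z))\le C\rho^n\sigma_2(T_n(\omega;z))$ and $\sigma_2(T_n(\omega;z))>0$. The span of the two leading left singular vectors converges to $E(\omega;z)$, which is continuous in $(\omega,z)$ and holomorphic in $z$.
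\item $T(\omega_1;z)$ maps $E(\tau\omega;z)$ onto $E(\omega;z)$. The values $f(\emptyset),f(W)$ are coordinates on these spaces. For $|z|=1$, the matrix of this map in these coordinates is a scalar multiple of an element of $\mathrm{SU}(1,1)$.
\item $\lambda_1+\lambda_2$ is harmonic on $\A$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.periodic}
If $\Omega$ is an orbit of period $p$, then $\Sigma$ is a union of at most $wp$ closed arcs. The measure $\nu$ has a density that is positive and real-analytic in the interior of $\Sigma$. At each endpoint $e^{i\theta_0}$ of $\Sigma$, the density is asymptotic to $c\,|\theta-\theta_0|^{-1/2}$ for some $c>0$.
\end{theorem}

Aperiodicity of $\omega$ alone need not destroy this band structure. For example, in a ladder one may cross the two legs at an aperiodic set of places, and the resulting graph is still the uniform ladder. We therefore use the following condition, which does not depend on the temperature.

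\begin{definition}
Two points $\omega,\omega'\in\Omega$ form an \emph{ordered pair} if $\omega_n=\omega'_n$ for all $n\ge1$ and $d_{\omega_0}(y)<d_{\omega'_0}(y)$ for all $y\in W$.
\end{definition}

Nothing is required for $n<0$. Every infinite subshift over a finite alphabet contains two points that agree for $n\ge1$ and differ at $n=0$. Hence it contains an ordered pair as soon as its letters are strictly ordered by their degrees.

For a given subshift over a finite alphabet, we may also prescribe which couplings are positive and let their values range over an open orthant. A statement holds for \emph{generic couplings} if it holds outside the zero set of a non-trivial real-analytic function on this orthant.

\begin{theorem}\label{t.kotani}
If $\Omega$ contains an ordered pair, then $\gamma(z)>0$ for Lebesgue almost every $z\in\partial\D$. If $\cA$ is finite and $\Omega$ is infinite, the same conclusion holds for generic couplings.
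\end{theorem}

A minimal subshift over a finite alphabet satisfies \emph{Boshernitzan's condition} if there are an ergodic measure $\mu$, a constant $c>0$, and lengths $L_k\to\infty$ such that the cylinder of every word of length $L_k$ in $\Omega$ has measure at least $c/L_k$. This implies unique ergodicity \cite{Bo}, and it holds for all Sturmian subshifts and all primitive substitution subshifts; see \cite{DL1,DL2}. The Fibonacci subshift is generated by the words $s_0=a$, $s_1=ab$, $s_{k+1}=s_ks_{k-1}$.

\begin{theorem}\label{t.cantor}
Let $\Omega$ be an infinite minimal subshift over a finite alphabet that satisfies Boshernitzan's condition.
\begin{enumerate}
\item We have $\Sigma=\{z\in\partial\D:\gamma(z)=0\}$.
\item If $\Omega$ contains an ordered pair, or if the couplings are generic, then $\Sigma$ is a Cantor set of zero Lebesgue measure and $\nu$ is purely singular continuous.
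\item If $\Omega$ is the Fibonacci subshift, then the zero sets of $\Tr T(s_k;\cdot)$ converge to $\Sigma$ in the Hausdorff metric.
\end{enumerate}
\end{theorem}

\begin{coro}\label{c.examples}
In each of the following models, at every positive temperature, $\Sigma$ is a Cantor set of zero Lebesgue measure.
\begin{enumerate}
\item The nearest neighbor model on $G\times\Z$, where $G$ is a finite connected graph with at least two vertices. The $n$th layer has longitudinal coupling $J_{\omega_n}$ and transverse coupling $K_{\omega_n}$, where $\omega$ lies in the Fibonacci subshift, $0<J_a\le J_b$, $0<K_a\le K_b$, and $(J_a,K_a)\ne(J_b,K_b)$.
\item The model on the vertices $\dots<x_0<x_1<\cdots$ of a Fibonacci tiling of $\R$ by two tiles of different lengths, with couplings $\mathcal J(x_j-x_i)$ for $0<j-i\le w$. Here $w$ is arbitrary and $\mathcal J$ is positive and strictly decreasing.
\end{enumerate}
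\end{coro}

\begin{remarks}\rm
(1) Theorem~\ref{t.kotani} applies to independent, identically distributed layers whenever the support of their distribution contains two layers with strictly ordered degrees.

(2) The existence of an ordered pair is only a sufficient condition, and we do not classify the exceptional couplings. We do not determine the fractal dimension of $\Sigma$, and our constants are not uniform in $w$.
\end{remarks}

\section{Reduction to the Two Leading Modes}\label{s.rank2}

In this section we construct an invariant cone for the second exterior powers of the transfer matrices and prove Theorems~\ref{t.rank2} and~\ref{t.periodic}. We write $X\asymp Y$ if $X/Y$ is bounded above and below by positive constants.

\subsection{Stable Vectors}

For $f\in V$, let
$$
p_f(u)=\sum_{S\subseteq W}f(S)\prod_{x\in S}u_x,\qquad f^*(S)=\overline{f(W\setminus S)}.
$$
Call $f$ \emph{stable} if $p_f$ has no zero in $\D^W$, and \emph{strictly stable} if it has no zero in $\overline\D{}^W$. Strict stability is an open condition. If $f$ is stable and $0\le r<1$, then $D(r)f$ is strictly stable. By Hurwitz's theorem, a non-zero limit of stable vectors is stable. We need four standard facts.

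\begin{itemize}
\item[(S1)] \emph{If $f$ is stable, then $f(\emptyset)\neq0$ and $|f(S)|\le|f(\emptyset)|$. If $f$ is strictly stable, the inequality is strict for $S\ne\emptyset$.} To see this, set $u_x=t$ on $S$ and $u_x=0$ elsewhere, and consider the product of the roots in $t$.

\item[(S2)] \emph{The pointwise product of stable vectors is stable.} This is Asano's contraction lemma \cite{As}. In particular, \emph{$\pair bf\ne0$ if $b$ is stable and $f$ is strictly stable.}

\item[(S3)] \emph{If $f$ is stable and $|t|\le1$, then $f+tf^*$ is stable or zero. It is stable if $|t|<1$ or $f$ is strictly stable.} Indeed, for strictly stable $f$, the ratio $p_{f^*}/p_f$ has modulus one on the torus and modulus less than one at the origin. By the maximum principle, it has modulus less than one on $\D^W$. The general case follows by approximation, together with $\norm{f^*}=\norm f$.

\item[(S4)] \emph{If $b$ and $f$ are stable, then $|\pair{b^*}f|\le|\pair bf|$.} For strictly stable $f$, (S2) and (S3) give $\pair{b+tb^*}{f}\ne0$ for $|t|<1$. The general case again follows by approximation.
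\end{itemize}

The next lemma is the known boundary form of the Lee-Yang theorem (compare \cite{NG} and \cite[Lemma~2.5]{Wa}), with an additional stable weight. The usual proof applies.

\begin{lemma}\label{l.ly}
Consider a finite graph with edge weights $t_e\in(0,1)$ and a stable function $F$ on the subsets of its vertex set. Let
$$
H(u)=\sum_S F(S)\prod_{e\in\partial S}t_e\prod_{x\in S}u_x .
$$
If $|u_x|\le1$ for all $x$, and every connected component contains a vertex with $|u_x|<1$, then $H(u)\ne0$.
\end{lemma}

\begin{proof}
Since $1+t(u+u')+uu'$ has no zero in $\D^2$, (S2) shows that $H$ has no zero in the open polydisc. We now use induction on the number of vertices, the empty graph being trivial. Choose $x$ with $|u_x|<1$ and write $H=H_0+u_xH_1$. We have $|H_1|\le|H_0|$ on the open polydisc, and hence on its closure. The polynomial $H_0$ has the same form as $H$ on the graph with $x$ removed, with the variable at each neighbor $y$ of $x$ multiplied by $t_{xy}$. Each component of that graph contains a neighbor of $x$ or is a component of the original graph. Thus $H_0\ne0$ by induction, and so $H\ne0$.
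\end{proof}

For $|z|=1$, put $\widehat T(a;z)=z^{-w/2}T(a;z)$. The choice of square root will not matter. Since $k_a$ is invariant under taking complements of both arguments, $\widehat T$ and its transpose commute with $*$. They therefore preserve the real form $V_\R=\{f:f^*=f\}$ of $V$.

\begin{lemma}\label{l.preserve}
Let $T$ be $T(a;z)$ or its transpose, and let $f$ be stable.
\begin{enumerate}
\item $Tf$ is stable if $|z|=1$ and strictly stable if $|z|<1$.
\item If $|z|=1$ and $f\in V_\R$, then $\widehat Tf=g+g^*$ with $g$ strictly stable.
\end{enumerate}
\end{lemma}

\begin{proof}
The bonds of the layer $a$ form a connected graph on two copies of $W$. Apply Lemma~\ref{l.ly} to it, with $F(S,S')=f(S')$ for $T(a;z)$ and $F(S,S')=f(S)$ for the transpose. Then $p_{Tf}(u)$ equals $H(u,z\mathbf 1)$ or $H(\mathbf 1,zu)$, respectively. This gives (1).

For (2), fix $x\in W$ and let $g(S)=\sum_{S'\not\ni x}\widehat T(S,S')f(S')$. The remaining terms of $\widehat Tf$ add up to $g^*$. Up to a constant factor, $p_g$ is obtained by setting one variable of $H$ equal to zero. So $g$ is strictly stable by Lemma~\ref{l.ly}.
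\end{proof}

The strictly stable vectors with $f(\emptyset)=1$ form a bounded open subset of a hyperplane. It is connected, as $D(r)$ shows. By Lemma~\ref{l.preserve}, the matrices $T(a;z)$, for $z$ in a compact subset of $\D$, are contracting on this set in the sense of the appendix. So are their transposes. Lemma~\ref{l.contract} provides the projective limits
\begin{equation}\label{e.fpm}
f^+(\omega;z)=\lim_{n\to\infty}T(\omega_1\dots\omega_n;z)\,b,\qquad
f^-(\omega;z)=\lim_{n\to\infty}T(\omega_{-n}\dots\omega_0;z)^{t}\,b,
\end{equation}
which we normalize by $f^\pm(\emptyset)=1$. They do not depend on the stable vector $b$. They are strictly stable, continuous in $(\omega,z)$, and holomorphic in $z\in\D$.

\subsection{The Invariant Cone}

Let
$$
\cC=\{f\in V_\R: f\text{ is stable}\}\cup\{0\}.
$$
This set is closed and invariant under real scalars. If $g$ is strictly stable, then $g+g^*$ lies in the interior of $\cC$ in $V_\R$, by (S3) applied to $g+\eta/2$ for small $\eta\in V_\R$. For the rest of this subsection, $\widehat T$ denotes $\widehat T(a;z)$ or its transpose, with $|z|=1$. Lemma~\ref{l.preserve} gives
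\begin{equation}\label{e.strict}
\widehat T(\cC\setminus\{0\})\subseteq\Int\cC\setminus\{0\}.
\end{equation}

Let $\cP$ be the set of real two-dimensional subspaces contained in $\cC$. It is a compact subset of the Grassmannian of $V_\R$. It is not empty, since it contains $\{c\,\delta_\emptyset+\bar c\,\delta_W:c\in\C\}$.

The planes $P\subseteq V_\R$ on which $f\mapsto f(\emptyset)\in\C$ is bijective form a chart of the Grassmannian, and this chart contains $\cP$ by (S1). Each such plane can be written uniquely as
$$
P=\{c\,e_P+\bar c\,e_P^*:c\in\C\},\qquad e_P(\emptyset)=1,\quad e_P(W)=0,
$$
and the other entries of $e_P$ are free coordinates on the chart. Put $\xi_P=e_P\wedge e_P^*$. All bivectors $f\wedge f^*$ lie in the real form $i\Lambda^2V_\R$ of $\Lambda^2V$. The induced pairing is real and non-degenerate there, and
\begin{equation}\label{e.pairing}
\pair{b\wedge b^*}{f\wedge f^*}=|\pair bf|^2-|\pair{b^*}f|^2 .
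\end{equation}

\begin{lemma}\label{l.planes}
Let $P\in\cP$. Then $e_P$ is stable, and it is strictly stable if $P\in\Int\cP$. Moreover, $P'=\widehat TP$ belongs to $\Int\cP$, and
\begin{equation}\label{e.su11}
\widehat Te_P=\alpha e_{P'}+\beta e_{P'}^*,\qquad \widehat Te_P^*=\bar\beta e_{P'}+\bar\alpha e_{P'}^*,\qquad|\beta|<|\alpha|.
\end{equation}
In particular, $\Lambda^2\widehat T\,\xi_P$ is a positive multiple of $\xi_{P'}$.
\end{lemma}

\begin{proof}
Write $e=e_P$. For $|t|=1$, the vector $e+te^*$ is a non-zero multiple of a non-zero element of $P$, so it is stable. Hence $|p_e|\ne|p_{e^*}|$ throughout $\D^W$. Comparing the values at the origin gives $|p_e|>|p_{e^*}|$, so $e$ is stable. If $P\in\Int\cP$, then $D(r)e$ represents a plane in $\cP$ for some $r>1$, so $e$ is strictly stable.

By \eqref{e.strict}, $\widehat T$ is injective on $P$ and $P'\in\Int\cP$. The numbers $\alpha$ and $\beta$ are the values of the stable vector $\widehat Te$ at $\emptyset$ and $W$, so $|\beta|\le|\alpha|$. Injectivity excludes equality.
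\end{proof}

Now define the closed convex cone
$$
\cK=\{\xi\in i\Lambda^2V_\R:\pair{\xi_Q}{\xi}\ge0\text{ for all }Q\in\cP\}.
$$
By (S4) and \eqref{e.pairing}, it contains $f\wedge f^*$ for every stable $f$.

\begin{lemma}\label{l.harmonic}
If $\xi\in\cK\setminus\{0\}$ and $Q\in\Int\cP$, then $\pair{\xi_Q}{\xi}>0$. Consequently, $\cK$ contains no line and $\Lambda^2\widehat T(\cK\setminus\{0\})\subseteq\Int\cK$.
\end{lemma}

\begin{proof}
Write $e_Q=g_1+ig_2$ with $g_j\in V_\R$. As $Q$ ranges over the chart, $g_1$ and $g_2$ range independently over two affine spaces, and $\xi_Q=-2i\,g_1\wedge g_2$. Thus $\pair{\xi_Q}\xi$ is affine in each of $g_1$ and $g_2$, and hence it is a harmonic polynomial on the chart. It is non-negative on $\cP$. If it vanished at an interior point of $\cP$, it would vanish identically by the minimum principle. The chart is dense in the Grassmannian, so $\xi$ would annihilate all decomposable real bivectors, and $\xi=0$.

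Since $\Int\cP\ne\emptyset$, it follows that $\cK$ contains no line. For $Q\in\cP$, Lemma~\ref{l.planes} shows that $\pair{\xi_Q}{\Lambda^2\widehat T\xi}$ is a positive multiple of $\pair{\xi_{Q'}}{\xi}$, where $Q'=\widehat T^{\,t}Q\in\Int\cP$. It is therefore positive. As $\cP$ is compact, $\Lambda^2\widehat T\xi\in\Int\cK$.
\end{proof}

\subsection{Conclusion of the Proof of Theorem~\ref{t.rank2}}

By Lemmas~\ref{l.harmonic} and~\ref{l.cone}, the maps $\Lambda^2T(a;z)$ with $a\in\cA$ and $|z|=1$ form a contracting family. This remains true for $z$ in the closure of a thin annulus $\A$, and Lemma~\ref{l.contract} applies. The limiting direction of $\Lambda^2T_n(\omega;z)$ is the limit of the images of some $\xi_P$. It is therefore decomposable and defines a two-dimensional subspace $E(\omega;z)$.

The two largest singular values of $\Lambda^2T_n$ are $\sigma_1\sigma_2$ and $\sigma_1\sigma_3$. So Lemma~\ref{l.contract} gives (1), (3), and the invariance statement in (2).

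For $|z|=1$, the space $E(\omega;z)$ is the complexification of $P(\omega;z)=\lim\widehat T_n(\omega;z)P\in\cP$. Since $P(\omega;z)=\widehat T(\omega_1;z)P(\tau\omega;z)$, these planes lie in a fixed compact subset of $\Int\cP$. The $\mathrm{SU}(1,1)$ form is \eqref{e.su11}. Finally, $f(\emptyset)$ and $f(W)$ are coordinates on $E(\omega;z)$ for $|z|=1$, and hence for $z\in\A$ if $\A$ is thin enough. \hfill\qedsymbol

\medskip

Let $e_0(\omega;z),e_1(\omega;z)$ be the basis of $E(\omega;z)$ dual to these coordinates. On the circle, $e_0=e_{P(\omega;z)}$ and $e_1=e_0^*$. By Lemma~\ref{l.planes}, we may shrink $\A$ so that $e_1$ is bounded and $e_0$ stays in a compact set of strictly stable vectors. Then (S2) gives a constant $c>0$ with
\begin{equation}\label{e.denominator}
|\pair{b}{e_0(\omega;z)}|\ge c\norm b\qquad\text{for all stable }b,\ \omega\in\cA^\Z,\ z\in\A.
\end{equation}
For $z\in\A\cap\D$, the direction of the leading left singular vector of $T_n$ converges to that of $f^+$. Hence $f^+(\omega;z)\in E(\omega;z)$.

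\subsection{The Limiting Distribution of Zeros}

\begin{prop}\label{p.thouless}
There is a probability measure $\nu$ on $\partial\D$ to which the normalized zero counting measures of $Z_N(\omega;\cdot)$ and $\Tr T_N(\omega;\cdot)$ converge weakly for almost every $\omega$, and for every $\omega\in\Omega$ if $\Omega$ is uniquely ergodic. We have
\begin{equation}\label{e.thouless}
\lambda_1(z)=w\int\log|z-\zeta|\,d\nu(\zeta),\qquad z\in\C.
\end{equation}
The measure $\nu$ has no atoms, and $\gamma>0$ on $\A\setminus\Sigma$.
\end{prop}

\begin{proof}
Let $|z|<1$. We have $Z_N=\pair{b}{T(\omega_2\dots\omega_N;z)\mathbf 1}$, where the constant vector $\mathbf 1$ and the weight $b$ of the first column are stable. By (S2) and Lemma~\ref{l.contract}, $|Z_N|\asymp|\Tr T_N|\asymp\norm{T_N}$ for large $N$. Moreover, $\log\norm{T_N}$ differs by a bounded amount from a Birkhoff sum of a continuous function. So for the stated $\omega$, and all $z$ in a countable dense subset of $\D$, both $\frac1N\log|Z_N|$ and $\frac1N\log|\Tr T_N|$ converge to $\lambda_1(z)$, which is harmonic in $\D$.

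The two polynomials are monic of degree $wN$, with all zeros on $\partial\D$. Hence every weak limit point $\nu$ of the counting measures satisfies \eqref{e.thouless} in $\D$, and this determines $\nu$.

Spin flip symmetry gives $\lambda_j(z)=w\log|z|+\lambda_j(1/\bar z)$, so \eqref{e.thouless} holds for $|z|>1$ as well. The function $\lambda_1$ is subharmonic, being the decreasing limit of $2^{-k}\int\log\norm{T_{2^k}}d\mu$. Subharmonic functions that agree almost everywhere are equal, and \eqref{e.thouless} follows on $\C$.

Since $\lambda_1\ge(\lambda_1+\lambda_2)/2>-\infty$ on $\partial\D$, there are no atoms. The function $\gamma=2\lambda_1-(\lambda_1+\lambda_2)$ is non-negative and harmonic on $\A\setminus\Sigma$. It is positive off the circle, by Lemma~\ref{l.contract} and symmetry. By the minimum principle, it is positive on $\A\setminus\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.periodic}]
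Let $\chi_1,\chi_2$ be the eigenvalues of $T_p(\omega;z)$ on $E(\omega;z)$. These are its two eigenvalues of largest modulus. By Theorem~\ref{t.rank2}, the function $\Delta=(\chi_1+\chi_2)/\sqrt{\chi_1\chi_2}$, defined up to sign, is holomorphic on $\A$ and real on $\partial\D$. We have $p\gamma=2\mathcal G\circ\Delta$, where $\mathcal G$ is the Green function of $[-2,2]$. By \eqref{e.thouless}, $\nu$ is $(4\pi w)^{-1}$ times the Laplacian of $\gamma$. Hence $\Delta$ is not constant, and $\nu$ is $(wp)^{-1}$ times the pullback under $\Delta$ of the arcsine law on $[-2,2]$. That is, $\Sigma=\Delta^{-1}[-2,2]$ and
$$
\frac{d\nu}{d\theta}=\frac{|d\Delta/d\theta|}{\pi wp\sqrt{4-\Delta^2}}\quad\text{on }\Sigma.
$$

Suppose $\Delta-\Delta(z_0)$ vanishes to order $k$ at $z_0\in\Sigma$. Then $\Delta^{-1}[-2,2]$ has $2k$ branches at $z_0$ if $|\Delta(z_0)|<2$, and $k$ branches if $|\Delta(z_0)|=2$. This set lies in $\partial\D$, so there are at most two branches. Thus $k=1$ in the first case. In the second case, either $k=1$ and $z_0$ is an endpoint with the asserted singularity, or $k=2$ and $z_0$ is an interior point at which the density is analytic and positive. Finally, $1\notin\Sigma$ by the Perron-Frobenius theorem, and each maximal arc on which $|\Delta|<2$ has mass $(wp)^{-1}$.
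\end{proof}

\section{Kotani Theory}\label{s.kotani}

Let $\cZ=\{z\in\partial\D:\gamma(z)=0\}$. We show that if $\cZ$ has positive measure, then the right half of $\omega$ determines the restriction of $f^-(\omega;z)$ to $E(\omega;z)$, up to a scalar. We then show that this fails for an ordered pair in a large real field.

For $z\in\A\cap\D$, define
$$
m^+(\omega;z)=f^+(\omega;z)(W),\qquad
m^-(\omega;z)=\frac{\pair{f^-(\omega;z)}{e_1(\omega;z)}}{\pair{f^-(\omega;z)}{e_0(\omega;z)}},
$$
so that $f^+=e_0+m^+e_1$. By (S1) and \eqref{e.denominator}, these functions are holomorphic in $z$ and uniformly bounded. They have radial limits almost everywhere on $\partial\D$, which we denote by the same symbols.

\subsection{Boundary Values}

Let $M=\diag(w-2|S|)$, so that $D(r)=r^{w/2}e^{\varepsilon M}$ for $r=e^{-2\varepsilon}$. For $Q\in\cP$, write $q_Q(f)=\pair{\xi_Q}{f\wedge f^*}$. This is non-negative when $f$ is stable.

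\begin{lemma}\label{l.monotone}
For $Q$ in a compact subset of $\Int\cP$, there is a uniform $c_0>0$ such that
$$
q_Q(e^{\varepsilon M}f)\ge q_Q(f)+c_0\varepsilon
$$
for all sufficiently small $\varepsilon>0$ and all stable $f$ with $f(\emptyset)=1$.
\end{lemma}

\begin{proof}
Write $f=g_1+ig_2$ with $g_j\in V_\R$. By (S3), $g_1,g_2\in\cC$. Since $(Mf)^*=-Mf^*$,
$$
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}e^{\varepsilon M}f\wedge(e^{\varepsilon M}f)^*=Mf\wedge f^*+Mf^*\wedge f=2Mg_1\wedge g_1+2Mg_2\wedge g_2 .
$$
Let $g\in\cC\setminus\{0\}$. The bivector $e^{\varepsilon M}g\wedge(e^{\varepsilon M}g)^*$ lies in $\cK$ for $\varepsilon>0$ and vanishes at $\varepsilon=0$. Thus $Mg\wedge g\in\cK$. This bivector is non-zero: both $g(\emptyset)$ and $g(W)$ are non-zero, so $g$ is not an eigenvector of $M$. By Lemma~\ref{l.harmonic}, the derivative of $q_Q(e^{\varepsilon M}f)$ at $0$ is positive. The claim follows by compactness.
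\end{proof}

\begin{lemma}\label{l.interior}
We have $|m^+(\omega;z)|<1$ for almost every $(\omega,z)\in\Omega\times\cZ$.
\end{lemma}

\begin{proof}
Fix $z\in\cZ$ such that $\nu(\{\zeta:|\zeta-z|<t\})=O(t)$. Almost every $z$ has this property. The construction of $P(\omega;z)$, applied to the transposes, gives planes $Q(\omega)$ in a compact subset of $\Int\cP$ and numbers $\chi(\omega)>0$ with
$$
\big(\Lambda^2\widehat T(\omega_1;z)\big)^t\xi_{Q(\omega)}=\chi(\omega)\,\xi_{Q(\tau\omega)}.
$$
By Lemma~\ref{l.contract}, $\int\log\chi\,d\mu=\lambda_1(z)+\lambda_2(z)=2\lambda_1(z)$.

Let $r=e^{-2\varepsilon}$ and $f(\omega)=f^+(\omega;rz)$. Then $T(\omega_1;rz)f(\tau\omega)=c(\omega)f(\omega)$, where $\int\log|c|\,d\mu=\lambda_1(rz)$. Put $q_\varepsilon(\omega)=q_{Q(\omega)}(f(\omega))$. Since $T(a;rz)=(rz)^{w/2}\widehat T(a;z)e^{\varepsilon M}$, Lemma~\ref{l.monotone} yields
$$
r^{-w}|c(\omega)|^2q_\varepsilon(\omega)=\chi(\omega)\,q_{Q(\tau\omega)}\big(e^{\varepsilon M}f(\tau\omega)\big)\ge\chi(\omega)\big(q_\varepsilon(\tau\omega)+c_0\varepsilon\big).
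$$
In particular, $\log q_\varepsilon$ is a bounded function of $\omega$. Take logarithms and integrate. Using \eqref{e.thouless} and $|rz-\zeta|^2=(1-r)^2+r|z-\zeta|^2$, we obtain
\begin{align*}
\int\log\Big(1+\frac{c_0\varepsilon}{q_\varepsilon}\Big)d\mu&\le2\lambda_1(rz)-w\log r-2\lambda_1(z)\\
&=w\int\log\Big(1+\frac{(1-r)^2}{r|z-\zeta|^2}\Big)d\nu(\zeta)=O(\varepsilon).
\end{align*}
The last step uses the choice of $z$ and $\int_0^\infty\log(1+\delta^2/t^2)\,dt=\pi\delta$.

By Fatou's lemma, the set of $\omega$ for which $q_\varepsilon(\omega)\to0$ as $\varepsilon\downarrow0$ has measure zero. On the other hand, whenever the radial limit $m^+(\omega;z)$ exists, $f(\omega)$ tends to $e_0+m^+e_0^*$, and so
$$
q_\varepsilon(\omega)\to\big(1-|m^+(\omega;z)|^2\big)\pair{\xi_{Q(\omega)}}{\xi_{P(\omega;z)}}.
$$
Fubini's theorem completes the proof.
\end{proof}

\subsection{Absence of Reflection}

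We will use the following observation twice. If uniformly bounded holomorphic functions on $\A\cap\D$ converge pointwise, then their boundary values converge weakly in $L^2(\partial\D)$. This holds because the Fourier coefficients of the boundary values are the Laurent coefficients.

\begin{prop}\label{p.reflection}
For every $\omega\in\Omega$, we have $m^-(\omega;z)=-\overline{m^+(\omega;z)}$ for almost every $z\in\cZ$.
\end{prop}

\begin{proof}
By the observation, both sides depend on $\omega$ continuously in the weak topology of $L^2(\cZ)$. Since $\Omega=\supp\mu$, it suffices to consider almost every $\omega$.

For $t\in\D$, the vector $\delta_\emptyset+t\delta_W$ is stable. Set
$$
b_N=T(\omega_{-N+1}\dots\omega_0;z)^t(\delta_\emptyset+t\delta_W),\qquad
G_N(z,t)=\frac{\pair{b_N}{e_1(\omega;z)}}{\pair{b_N}{e_0(\omega;z)}}.
$$
By \eqref{e.fpm}, \eqref{e.denominator}, and the observation,
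\begin{equation}\label{e.weak}
G_N(\cdot,t)\to m^-(\omega;\cdot)\quad\text{weakly in }L^2(\partial\D),\text{ for each fixed }t\in\D.
\end{equation}

Now let $|z|=1$. The product of the $\widehat T(\omega_n;z)$ over $-N<n\le0$ maps $E(\omega;z)$ to $E(\tau^{-N}\omega;z)$ and has the form \eqref{e.su11}. With its coefficients $\alpha,\beta$, we have
$$
G_N(z,t)=\frac{\bar\beta+\bar\alpha t}{\alpha+\beta t},\qquad
m^+(\tau^{-N}\omega;z)=\frac{\beta+\bar\alpha\,m^+(\omega;z)}{\alpha+\bar\beta\,m^+(\omega;z)}.
$$
The second identity holds for almost every $z$, by the invariance of the direction $f^+$. Thus $G_N(z,\cdot)$ is an automorphism of $\D$. Writing $t_N(z)=-\overline{m^+(\tau^{-N}\omega;z)}$, we find
\begin{equation}\label{e.section}
G_N(z,t_N(z))=t_0(z).
\end{equation}

For almost every $\omega$, Lemma~\ref{l.interior} gives $t_0(z)\in\D$ for almost every $z\in\cZ$. Apply the Poincar\'e recurrence theorem to the measurable map $\omega\mapsto m^+(\omega;\cdot)$ into the separable space $L^2(\partial\D)$. For almost every $\omega$, we obtain $N_k\to\infty$ with $t_{N_k}\to t_0$ in $L^2$ and, after passing to a subsequence, almost everywhere.

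Fix $t\in\D$ and $\eta>0$. Let $Y$ be the set of $z\in\cZ$ for which the hyperbolic distance between $t_0(z)$ and $t$ is less than $\eta$. Automorphisms of $\D$ preserve this distance, and it dominates the Euclidean one. So \eqref{e.section} gives $\limsup_k|G_{N_k}(z,t)-t_0(z)|\le\eta$ almost everywhere on $Y$. By \eqref{e.weak}, $|m^--t_0|\le\eta$ almost everywhere on $Y$. Countably many such sets cover almost all of $\cZ$, and $\eta$ is arbitrary.
\end{proof}

\begin{coro}\label{c.vanish}
Suppose that $\cZ$ has positive measure and that $\omega,\omega'\in\Omega$ agree for $n\ge1$. Then
$$
\pair{f^-(\omega;z)\wedge f^-(\omega';z)}{e_0(\omega;z)\wedge e_1(\omega;z)}=0\qquad\text{for all }z\in\A\cap\D.
$$
\end{coro}

\begin{proof}
The objects $e_0$, $e_1$, and $m^+$ are the same for $\omega$ and $\omega'$. By Proposition~\ref{p.reflection}, the bounded holomorphic function $m^-(\omega;\cdot)-m^-(\omega';\cdot)$ has boundary value zero on a set of positive measure. By the Luzin-Privalov uniqueness theorem, it vanishes identically. This is the assertion.
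\end{proof}

\subsection{Continuation to Real Fields}

Let $0<z<1$. The vectors $f^\pm$ are then positive. Moreover, $f^+$ is log-supermodular, that is, $f^+(S\cup S')f^+(S\cap S')\ge f^+(S)f^+(S')$. Indeed, ferromagnetic Gibbs weights have this property, and it passes to marginals \cite{AD} and to limits. Define the stochastic matrix
$$
\Pi(\omega;z)(S,S')=\frac{T(\omega_1;z)(S,S')\,f^+(\tau\omega;z)(S')}{\big(T(\omega_1;z)f^+(\tau\omega;z)\big)(S)}.
$$

\begin{lemma}\label{l.real}
For $0<z<1$ there are functions $\varphi(\omega;z)\in V$, real and non-decreasing with respect to inclusion, with $\varphi(\emptyset)=0$ and $\varphi(W)=1$, such that:
\begin{enumerate}
\item $\varphi(\omega;z)$ depends only on $\omega_1,\omega_2,\dots$ and is real-analytic in $z$;
\item $\Pi(\omega;z)\varphi(\tau\omega;z)$ is a positive multiple of $\varphi(\omega;z)$ plus a constant;
\item for $z\in(0,1)\cap\A$, the space $E(\omega;z)$ is spanned by $f^+$ and $f^+\varphi$.
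\end{enumerate}
\end{lemma}

\begin{proof}
In the space of real functions modulo constants, the non-decreasing functions form a closed convex cone containing no line. Its interior consists of the strictly increasing functions. We show that $\Pi$ maps every non-zero element of the cone into the interior.

We use Holley's coupling \cite{Hol}. Under $\Pi(S,\cdot)$, consider the conditional probability that $y\in S'$, given $S'\setminus\{y\}$. It is non-decreasing in $S$ and in $S'\setminus\{y\}$, and it increases strictly when a site coupled to $y$ is added to either set. For $x\notin S$, couple the heat bath chains of $\Pi(S,\cdot)$ and $\Pi(S\cup\{x\},\cdot)$ monotonically. Enumerate $W$ so that the first site $y$ satisfies $J(x,y)>0$ and each later site is coupled by $K$ to an earlier one. Updating the sites in this order leads from any pair $S'\subseteq S''$ to $(\emptyset,W)$ with positive probability. So a stationary law of the coupled chain on such pairs charges $(\emptyset,W)$. If $\psi$ is non-decreasing and not constant, then $\psi(W)>\psi(\emptyset)$, and hence $\Pi\psi(S\cup\{x\})>\Pi\psi(S)$.

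The matrices $\Pi(\omega;z)$ extend holomorphically to a neighborhood of each $z\in(0,1)$, uniformly in $\omega$. Lemmas~\ref{l.cone} and~\ref{l.contract}, applied on $V/\C\mathbf 1$, give a limiting direction $\varphi$ with properties (1) and (2).

For (3), let $\Pi_n=\Pi(\omega)\cdots\Pi(\tau^{n-1}\omega)$, and let $\kappa_n$ be its norm on $V/\C\mathbf 1$. By Lemma~\ref{l.contract}, there is $\rho<1$ such that $\Pi_n$ is within $O(\rho^n\kappa_n)$ of a matrix with range in the span of $\mathbf 1$ and $\varphi(\omega)$. Also $\norm{\Pi_n}\le C$, and $\Pi_n\mathbf 1=\mathbf 1$ implies $\norm{\Lambda^2\Pi_n}\ge c\kappa_n$. Therefore every limit point of $\Lambda^2\Pi_n/\norm{\Lambda^2\Pi_n}$ has range $\C\,\mathbf 1\wedge\varphi(\omega)$. Now $T_n(\omega)$ is a scalar multiple of
$$
\diag(f^+(\omega))\;\Pi_n\;\diag(f^+(\tau^n\omega))^{-1},
$$
and the diagonal entries are bounded above and below. So (3) follows from Theorem~\ref{t.rank2}(1).
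\end{proof}

Let $\omega,\omega'$ agree for $n\ge1$. Let $\pi_\omega$ be the probability measure on subsets of $W$ that is proportional to $f^-(\omega;z)f^+(\omega;z)$. This is the distribution of column $0$ in the Gibbs state. Put
$$
R(z)=\sum_S\big(\pi_\omega(S)-\pi_{\omega'}(S)\big)\,\varphi(\omega;z)(S),\qquad 0<z<1.
$$
This function is real-analytic. It is a non-zero multiple of $\pair{f^-(\omega)\wedge f^-(\omega')}{f^+\wedge f^+\varphi}$.

\begin{lemma}\label{l.largefield}
If $\omega,\omega'$ is an ordered pair, then $R(z)>0$ for all sufficiently small $z>0$.
\end{lemma}

\begin{proof}
All estimates below are uniform in $\omega$. We have $0<f^\pm\le1$ and $k_a(\emptyset,\emptyset)=1$. The vector $f^+(\omega)$ is proportional to $k_{\omega_1}D(z)f^+(\tau\omega)$, and $f^-(\omega)$ is proportional to $D(z)k_{\omega_0}^tf^-(\tau^{-1}\omega)$. Using the first relation once and the second twice, we get
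$$
f^+(\omega)(S)=k_{\omega_1}(S,\emptyset)+O(z),\qquad f^-(\omega)(S)=z^{|S|}\big(k_{\omega_0}(\emptyset,S)+O(z)\big).
$$
Since $k_a(\emptyset,\{x\})=e^{-2d_a(x)}$, $\varphi(\emptyset)=0$, and $0\le\varphi\le1$, it follows that
$$
R(z)=z\sum_{x\in W}k_{\omega_1}(\{x\},\emptyset)\Big(e^{-2d_{\omega_0}(x)}-e^{-2d_{\omega'_0}(x)}\Big)\varphi(\omega;z)(\{x\})+O(z^2).
$$
Each coefficient of $\varphi$ in this sum is positive. It remains to bound $\sum_x\varphi(\omega;z)(\{x\})$ from below, uniformly for small $z$.

Write $\psi=\varphi(\tau\omega;z)$, $\Pi=\Pi(\omega;z)$, and $X=\sum_{S'}z^{|S'|}\psi(S')$. We have $\Pi(S,S')\asymp z^{|S'|}$, so
$$
\Pi\psi(W)-\Pi\psi(\emptyset)\le CX.
$$
Furthermore,
$$
\Pi(\{x\},S')=(1+O(z))\exp\Big(4\sum_{y\in S'}J_{\omega_1}(x,y)\Big)\,\Pi(\emptyset,S').
$$
As $J_{\omega_1}$ has no zero column, this gives $\sum_x\big(\Pi(\{x\},S')-\Pi(\emptyset,S')\big)\ge cz^{|S'|}$ for $S'\ne\emptyset$ and small $z$. Since $\psi\ge0$ and $\psi(\emptyset)=0$,
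$$
\sum_x\big(\Pi\psi(\{x\})-\Pi\psi(\emptyset)\big)\ge cX .
$$
By Lemma~\ref{l.real}(2), we conclude that $\sum_x\varphi(\omega;z)(\{x\})\ge c/C$.
\end{proof}

\subsection{Conclusion of the Proof of Theorem~\ref{t.kotani}}

Suppose that $\cZ$ has positive measure, and let $\omega,\omega'\in\Omega$ agree for $n\ge1$. By Corollary~\ref{c.vanish} and Lemma~\ref{l.real}(3), $R$ vanishes on $(0,1)\cap\A$. By analyticity, it vanishes on $(0,1)$. By Lemma~\ref{l.largefield}, $\Omega$ contains no ordered pair. This proves the first statement.

Now let $\cA$ be finite and $\Omega$ infinite. Fix $\omega,\omega'\in\Omega$ that agree for $n\ge1$ and have $\omega_0\ne\omega'_0$. Lemma~\ref{l.contract} allows complex perturbations of the couplings, so $f^\pm$, $\varphi$, and $R$ are real-analytic in them. If the positive entries of $J_{\omega'_0}$ are large enough, then the pair is ordered, and $R(z_0)\ne0$ for some $z_0\in(0,1)$. Thus $R(z_0)$ is a non-trivial real-analytic function of the couplings. Wherever it does not vanish, $\cZ$ has measure zero. \hfill\qedsymbol

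\section{Cantor Structure of the Set of Zeros}\label{s.cantor}

Throughout this section, $\Omega$ is as in Theorem~\ref{t.cantor}, and all words are words that occur in $\Omega$. We show that $\gamma(z)>0$ implies $z\notin\Sigma$. The argument is that of \cite{DL1} for $\mathrm{SL}(2,\R)$ cocycles, with a cone version of the avalanche principle of \cite{GS}.

\subsection{Uniform Growth of Transfer Matrices}

Fix $z_0\in\partial\D$ and write $T(v)=T(v;z_0)$. Over a uniquely ergodic system, the upper bound in the subadditive ergodic theorem is uniform \cite{Fu}. That is,
\begin{equation}\label{e.upper}
\log\norm{T(v)}\le|v|\lambda_1+o(|v|),\qquad\log\norm{\Lambda^2T(v)}\le|v|(\lambda_1+\lambda_2)+o(|v|).
\end{equation}

\begin{lemma}\label{l.lower}
Let $m_k=\lfloor L_k/4\rfloor$. Then $|v|^{-1}\log\norm{T(v)}\to\lambda_1(z_0)$ as $k\to\infty$, uniformly over words of length $m_k$ or $2m_k$.
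\end{lemma}

\begin{proof}
Write $L=L_k$ and $n=|v|$. We first extend $v$ to a word $\tilde v$ of length at most $3n/2\le L$ that has no period $\le n/2$. If $v$ has no such period, take $\tilde v=v$. Otherwise, let $p\le n/2$ be a period of $v$. Follow an occurrence of $v$ to the right until the period $p$ fails for the first time. This must happen, since $\Omega$ has no periodic points. Let $\tilde v$ run from the last occurrence of $v$ in this periodic stretch to the letter that breaks the period. Then $n<|\tilde v|\le n+p$. Suppose that $\tilde v$ had a period $p'\le n/2$. By the Fine-Wilf theorem, $\tilde v$ without its last letter would have period $\gcd(p,p')$. The last letter would then respect the period $p$, a contradiction.

Distinct occurrences of $\tilde v$ are thus more than $n/2$ apart. By Boshernitzan's condition, the set of $\omega$ for which $v$ occurs in $\omega_1\dots\omega_{2L}$ has measure at least $\lfloor n/2\rfloor c/L$, which is bounded below. By the subadditive ergodic theorem, this set contains an $\omega$ with $\log\norm{T_{2L}(\omega)}\ge2L\lambda_1-o(L)$. By \eqref{e.upper}, applied on both sides of $v$,
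$$
\log\norm{T_{2L}(\omega)}\le\log\norm{T(v)}+(2L-n)\lambda_1+o(L).
$$
Hence $\log\norm{T(v)}\ge n\lambda_1-o(n)$. The upper bound is \eqref{e.upper}.
\end{proof}

\begin{lemma}\label{l.avalanche}
If $\gamma(z_0)>0$, then there are a length $m$ and unitary matrices $U_v$, indexed by the words of length $m$, with the following property. The matrices $U_v^{-1}T(v;z)U_{v'}$, where $vv'$ is a word and $z$ lies in a small closed disc around $z_0$, form a contracting family.
\end{lemma}

\begin{proof}
For $|v|=|v'|=m=m_k$, put
$$
\delta=\max_v\frac{\sigma_2(T(v))}{\sigma_1(T(v))},\qquad\kappa=\min_{vv'}\frac{\norm{T(vv')}}{\norm{T(v)}\norm{T(v')}}\le1.
$$
By \eqref{e.upper} and Lemma~\ref{l.lower}, $\delta\le e^{-\gamma(z_0)m+o(m)}$ and $\kappa\ge e^{-o(m)}$. Fix $k$ such that $\delta<\kappa^2/16$.

Take singular value decompositions $T(v)=\norm{T(v)}U_v\Gamma_vU'_v$, where $\Gamma_v$ is diagonal with first entry $1$ and all other entries at most $\delta$. For the unitary matrix $O=U'_vU_{v'}$, we have $\kappa\le\norm{\Gamma_vO\Gamma_{v'}}\le|O_{11}|+3\delta$, so $|O_{11}|\ge3\kappa/4$.

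Let $x=(1,x')$ with $\norm{x'}\le\kappa/4$. The first coordinate of $\Gamma_vOx$ has modulus at least $\kappa/2$, and the remaining part has norm at most $2\delta$. Their ratio is at most $4\delta/\kappa<\kappa/4$. So at $z=z_0$ the family is contracting on $\{(1,x'):\norm{x'}<\kappa/4\}$. There are finitely many words $vv'$, so the same holds for $z$ near $z_0$.
\end{proof}

\subsection{Conclusion of the Proof of Theorem~\ref{t.cantor}}

(1) Suppose that $\gamma(z_0)>0$. Cut $\omega$ into blocks of length $m$. The corresponding products of the matrices in Lemma~\ref{l.avalanche} equal $T_{nm}(\omega;z)$ up to unitary factors. By Lemma~\ref{l.contract}(3), applied over $\tau^m$, the function $\lambda_1$ is harmonic near $z_0$. So $z_0\notin\Sigma$ by \eqref{e.thouless}. The converse is part of Proposition~\ref{p.thouless}.

(2) By (1) and Theorem~\ref{t.kotani}, the non-empty compact set $\Sigma$ has Lebesgue measure zero. In particular, it contains no arc. Since $\nu$ has no atoms, $\Sigma$ has no isolated points and $\nu$ is purely singular continuous.

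(3) Let $z_0\in\partial\D\setminus\Sigma$, and take $m$ from Lemma~\ref{l.avalanche}. The square $s_ks_k$ occurs in $\Omega$, being the image of $aa$ under the $k$th power of the Fibonacci substitution. So for large $k$, every subword of length $2m$ of $s_ks_ks_k\cdots$ occurs in $\Omega$. For $z$ near $z_0$, the matrix $T(s_k;z)^m$ is therefore conjugate to a product $A$ of $|s_k|$ members of the contracting family.

By Lemma~\ref{l.contract}(2), the spectral radius of $A$ is comparable to $\norm A$, while $\norm{\Lambda^2A}\le C\rho^{|s_k|}\norm A^2$. Hence the ratio of the second eigenvalue of $T(s_k;z)$ to the first tends to zero, uniformly near $z_0$. It follows that $\Tr T(s_k;\cdot)$ has no zeros in a fixed neighborhood of $z_0$ for large $k$.

Conversely, there is $\omega\in\Omega$ such that $\omega_1\omega_2\cdots$ begins with every $s_k$. By Proposition~\ref{p.thouless}, each neighborhood of a point of $\Sigma$ contains zeros of $\Tr T(s_k;\cdot)$ for all large $k$. Compactness of $\partial\D$ now gives Hausdorff convergence. \hfill\qedsymbol

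\begin{proof}[Proof of Corollary~\ref{c.examples}]
In (1), we have $d_a(y)=J_a+K_a\deg_G(y)<d_b(y)$ for every $y$, so there is an ordered pair.

In (2), let column $n$ consist of $x_{nw+1},\dots,x_{nw+w}$. The $n$th layer is determined by the $2w-1$ tiles between the points of columns $n-1$ and $n$. We take this word as the $n$th letter. The resulting subshift is conjugate to the Fibonacci subshift under the $w$th power of the shift, which is minimal and uniquely ergodic. It satisfies Boshernitzan's condition, because every Fibonacci word of length $L$ has frequency at least $c/L$.

Let $s_\infty=\lim s_k$, and let $\tilde s_\infty$ be its reversal. The Fibonacci subshift contains both $\tilde s_\infty\,ab\,s_\infty$ and $\tilde s_\infty\,ba\,s_\infty$. The two tilings differ in the position of a single point, which we label $x_0$. Their layers agree for $n\ge1$. In column $0$, the degree of each $x_j$, $1\le j\le w$, changes only through the term $\mathcal J(x_j-x_0)$, and all these terms change strictly in the same direction. So the two tilings form an ordered pair. In both cases Theorem~\ref{t.cantor} applies.
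\end{proof}

\begin{appendix}

\section{Products of Projective Contractions}

This appendix contains the form of complex Perron-Frobenius theory used above. The statements are essentially due to Ruelle \cite{Rue} and Rugh \cite{Rug}. We include short proofs.

Let $X$ be a finite-dimensional complex vector space and $\ell$ a non-zero linear functional on it. Let $B$ be a non-empty bounded connected open subset of the hyperplane $\{\ell=1\}$.

\begin{definition}
A compact set of linear maps of $X$ is \emph{contracting} {\rm(}on $B${\rm)} if $\ell(Ax)\ne0$ and $Ax/\ell(Ax)\in B$ for every map $A$ in the set and every $x\in\overline B$.
\end{definition}

The maps need not be invertible. The property persists under small perturbations and under multiplication by non-zero scalars.

\begin{lemma}\label{l.contract}
For a contracting family there are $C<\infty$, $\rho<1$, and a compact set $B'\subseteq B$ with the following properties. For each sequence $A_1,A_2,\dots$ in the family, there is $x_\infty\in B'$ such that the products $A^{(n)}=A_1\cdots A_n$ satisfy:
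\begin{enumerate}
\item $\|A^{(n)}x/\ell(A^{(n)}x)-x_\infty\|\le C\rho^n$ for $x\in\overline B$. In particular, $x_\infty$ depends continuously on the sequence, and holomorphically on any parameters on which the $A_j$ depend holomorphically.
\item $\|A^{(n)}-x_\infty\otimes\ell A^{(n)}\|\le C\rho^n\|A^{(n)}\|$, and $|\ell(A^{(n)}x)|\asymp\|A^{(n)}\|$ for $x$ in any fixed compact subset of $B$. Consequently, $|\Tr A^{(n)}|\asymp\|A^{(n)}\|$ for large $n$.
\item Suppose $A_j=A(\tau^{j-1}\omega;z)$, where $A$ is continuous and is holomorphic in $z$, and $\tau$ preserves $\mu$. Let $c(\omega;z)=\ell\big(A(\omega;z)x_\infty(\tau\omega;z)\big)$. Then $\log\|A^{(n)}\|$ differs by a bounded amount from the $n$th Birkhoff sum of $\log|c|$. Hence $\lim\frac1n\int\log\|A^{(n)}\|\,d\mu=\int\log|c|\,d\mu$ is harmonic in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B'$ be the union of the projective images of $\overline B$. There is $\rho<1$ such that $\operatorname{diam}\psi(B')\le\rho\operatorname{diam}\psi(B)$ for all bounded holomorphic functions $\psi$ on $B$. Otherwise, Montel's theorem would give a $\psi$ with $\operatorname{diam}\psi(B')=\operatorname{diam}\psi(B)=1$, contradicting the open mapping theorem. Apply this inequality repeatedly to the coordinate functions composed with the projective actions of $A_1,A_2,\dots$. The nested images of $\overline B$ then have diameter $O(\rho^n)$, which proves (1).

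For $x\in B$, we have $\|A^{(n)}x\|\le C|\ell(A^{(n)}x)|$ and
$$
\|A^{(n)}x-\ell(A^{(n)}x)\,x_\infty\|\le C\rho^n|\ell(A^{(n)}x)|.
$$
Since $B$ contains a basis of $X$, this gives $\|A^{(n)}\|\asymp\|\ell A^{(n)}\|$ and the first claim in (2). The kernel of $\ell A^{(n)}$ misses the open cone generated by $B$. Hence its distance from a compact subset of $B$ is bounded below, which gives the second claim. The trace of $x_\infty\otimes\ell A^{(n)}$ is $\ell(A^{(n)}x_\infty)$, which gives the third.

For (3), apply (2) with $x=x_\infty(\tau^n\omega;z)$, and note that $c$ is holomorphic in $z$ and does not vanish.
\end{proof}

\begin{lemma}\label{l.cone}
Let $\cK$ be a closed convex cone in a real form of $X$, with non-empty interior and containing no line. A compact set of real linear maps that send $\cK\setminus\{0\}$ into $\Int\cK$ is contracting on a set $B$ that contains all directions in $\Int\cK$.
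\end{lemma}

\begin{proof}
Let $\cK'$ be the dual cone, choose $\ell\in\Int\cK'$, and put
$$
B=\big\{x\in X:\ell(x)=1,\ \operatorname{Re}\big(\eta(x)\overline{\eta'(x)}\big)>0\text{ for all }\eta,\eta'\in\cK'\setminus\{0\}\big\}.
$$
This set is open in $\{\ell=1\}$, and its real points form the convex set $\Int\cK\cap\{\ell=1\}$. It is connected, since shrinking the imaginary part of $x$ preserves $B$. It is bounded, since $|\eta(x)|\le1$ whenever $\eta$ and $\ell-\eta$ both lie in $\cK'$, and such $\eta$ span the dual space.

Let $x\in\overline B$. The real-linear map $\eta\mapsto\eta(x)$ sends $\cK'$ onto a ray or a sector of opening at most $\pi/2$, and it sends $\Int\cK'$ into the relative interior of this image. For each map $A$ in the family and each $\eta\in\cK'\setminus\{0\}$, we have $\eta A\in\Int\cK'$. So the numbers $\eta(Ax)$ are non-zero, and any two of them make an angle less than $\pi/2$. This means that $Ax/\ell(Ax)\in B$.
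\end{proof}

\end{appendix}

\end{document}
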